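\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\pa}{\partial}
\newcommand{\B}{\mathcal B}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1}. \emph{#2.}}

\title[Singularities of the hydrostatic Boussinesq system]{Classification and Stability of Singularities for the Hydrostatic Boussinesq System on the Symmetry Axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a vertical axis of symmetry, the inviscid primitive equations with temperature reduce to a closed one-dimensional system. A stable blowup of this system was known for data near an exponential profile, under vanishing conditions on the temperature at the wall. Without diffusion, we classify the finite-time singularities of all $C^2$ data in an open dense set, with no smallness assumption. The outcome depends on the horizontal curvature of the temperature at the wall. If it vanishes, the isothermal law holds. If it is positive, the singular layer has half the isothermal width and the curvature blows up like $2(T-t)^{-2}$. If it is negative, that wall cannot be singular, and arbitrarily small temperatures can make the solution global. With vertical diffusion, we prove that the data with the isothermal blowup form an open set that includes large temperatures, and we find the optimal growth rate of the temperature.
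\end{abstract}
\maketitle

\section{Introduction}

The primitive equations describe oceanic and atmospheric flows whose depth is small compared with their horizontal extent. With full viscosity they have global strong solutions \cite{CT}. Without viscosity they are ill-posed in Sobolev spaces \cite{Ren,BCE}, and smooth solutions can break down in finite time \cite{CINT,Wong}. For two-dimensional flows without rotation they read
\begin{equation}\label{PE}
u_t+uu_X+wu_Z+p_X=0,\quad p_Z+\theta=0,\quad u_X+w_Z=0,\quad \theta_t+u\theta_X+w\theta_Z=\sigma\theta_{ZZ},
\end{equation}
with $w=0$ on the walls $Z=0,1$ and diffusivity $\sigma\ge0$. Suppose that $u$ is odd in $X$ with zero vertical mean, and that $\theta$ is even in $X$ and vanishes at $X=0$. Then the traces $a=-u_X|_{X=0}$ and $c=\theta_{XX}|_{X=0}$ solve (see \cite{ILQT})
\begin{equation}\label{sys}
\begin{gathered}
a_t-a^2+wa_Z+\pa_Z^{-1}c+P=0,\qquad c_t-2ac+wc_Z=\sigma c_{ZZ},\\
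w=\pa_Z^{-1}a,\qquad P=\int_0^1(2a^2-\pa_Z^{-1}c)\,dZ,\qquad \int_0^1a\,dZ=0,\qquad \sigma c|_{Z=0,1}=0,
\end{gathered}
\end{equation}
where $\pa_Z^{-1}=\int_0^Z$. We consider data $a_0,c_0\in C^2([0,1])$ satisfying the last two conditions, and denote the maximal time of existence by $T$. When $T<\infty$ we write
\[
\tau=T-t,\qquad \ell=|\log(T-t)|.
\]

For $c=0$, system \eqref{sys} is the inviscid Proudman--Johnson equation, which can be integrated along characteristics \cite{CISY,SS,Kog}. Collot, Ibrahim and Lin \cite{CIL} proved the stability of the blowup
\begin{equation}\label{iso}
a=\tau^{-1}\big(e^{-Z/\nu(t)}+o(1)\big),\qquad \nu\sim1/\ell,
\end{equation}
and Collot, Ibrahim and Qian \cite{CIQ} recently computed its next terms. Flows driven by a horizontally quadratic density were studied by Kay \cite{Kay}. Grundy and Kay \cite{GK} described their blowup in a wall layer by numerics and formal asymptotics. That setting corresponds to an active wall as defined below, and we claim no priority for the formal picture there. A different stagnation-point reduction of the Boussinesq equations is treated in \cite{SW}.

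The closest work is that of Ibrahim, Lin, Qian and Titi \cite{ILQT}. They proved \eqref{iso} for small analytic perturbations of a concentrated exponential, assuming $c_0(0)=c_0'(0)=0$ when $\sigma=0$. They obtained $\|c\|_\infty=O(\tau^{-3/4})$ for $\sigma=0$ and $\|c\|_\infty=O(\tau^{-29/16}\ell^{3/4})$ for $\sigma=1$, and left open whether $c$ blows up. For their data the temperature has no effect on the singularity of the velocity. We remove the smallness and vanishing conditions, and find that in general it does have an effect.

Let $\gamma(t,\xi)$ be the flow of $w$, with $\gamma(0,\xi)=\xi$, and let $J=\gamma_\xi$. The set of \emph{singular labels} is
\[
S=\Big\{\xi\in[0,1]:\ \int_0^TJ(t,\xi)\,dt=\infty\Big\}.
\]

\begin{definition}
The wall $0$ is \emph{active} if $c_0(0)>0$, and \emph{passive} if $c_0(0)=0$ and $a_0'(0)<0$. The wall $1$ is active if $c_0(1)<0$, and passive if $c_0(1)=0$ and $a_0'(1)>0$. A point $\xi\in[0,1]$ is \emph{resonant} if $a_0'(\xi)=c_0(\xi)=0$ and $c_0'(\xi)>0$.
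\end{definition}

For $\sigma=0$, the data for which $a_0'$ and $c_0$ have no common zero form an open dense set. Such data have no resonant point.

\begin{theorem}[Non-diffusive Temperature: Classification]\label{thm1}
Let $\sigma=0$ and $T<\infty$. Then $S$ is finite and nonempty, and each of its points is an active wall, a passive wall or a resonant point. If $S$ contains no resonant point, then uniformly in $Z$
\begin{equation}\label{prof}
a(t,Z)=\frac1\tau\Big(\sum_{i\in S}e^{-|Z-i|/\nu_i(t)}+O(\ell^{-1})\Big).
\end{equation}
The widths obey one of the following laws, with constants $\lambda_i>0$, $\sum_{i\in S}\lambda_i=1$, and $\kappa>0$.
\begin{enumerate}
\item[(i)] If all singular walls are active, then $\nu_i\sim\lambda_i/(2\ell)$.
\item[(ii)] If all singular walls are passive, then $\nu_i\sim\lambda_i/\ell$.
\item[(iii)] If there is one of each, the passive width is $\sim1/\ell$ and the active width is $\sim\kappa\ell^{-5/3}$.
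\end{enumerate}
In particular, if $S=\{0\}$ and $\nu=\nu_0$, then
\begin{alignat}{3}
&\text{active wall:}\quad&&\nu\sim\frac1{2\ell},\quad&&c=\frac1{\tau^2}\big(2e^{-2Z/\nu}+o(1)\big),\label{act}\\
&\text{passive wall:}\quad&&\nu\sim\frac1{\ell},\quad&&c=\frac{c_0'(0)}{|a_0'(0)|\,\tau}\big(e^{-Z/\nu}-e^{-2Z/\nu}+O(\ell^{-1})\big)+O(\ell^{-2}).\label{pas}
\end{alignat}
\end{theorem}

The next two theorems use the condition
\begin{equation}\label{M}
a_0'(0)<0,\qquad a_0(Z)<a_0(0)\quad\text{for }0<Z\le1.
\end{equation}

\begin{theorem}[Non-diffusive Temperature: Stability and Suppression]\label{thm2}
Let $\sigma=0$. Let $\B_0$ be the set of data for which $T<\infty$, $S=\{0\}$, and $0$ is not resonant.
\begin{enumerate}
\item[(i)] $\B_0$ is a relatively open subset of $\{c_0(0)\ge0\}$ in the $C^1\times C^1$ topology.
\item[(ii)] $\B_0$ contains all data with $c_0>0$ on $[0,1]$, whatever $a_0$ is. It also contains all data with $c_0\ge0$ and \eqref{M}.
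\item[(iii)] If $a_0'<0$ on $[0,1]$ and $c_0(0)<0$, then $T\ge\min|a_0'|/\|c_0\|_\infty$. If moreover $c_0(1)\ge0$, then $T=\infty$.
\end{enumerate}
\end{theorem}

For example, let $a_0$ be the mean-free part of $\lambda^{-1}e^{-Z/\nu}$, with any $\lambda,\nu>0$, and let $\epsilon>0$ be arbitrarily small. Then $c_0=\epsilon$ gives \eqref{act}, $c_0=\epsilon Z$ gives \eqref{pas}, and $c_0=\epsilon(Z-\frac12)$ gives a global solution. Thus the hypothesis $c_0'(0)=0$ of \cite{ILQT} can be dropped, while $c_0(0)=0$ cannot. The solutions of \cite[Theorem 1]{ILQT} belong to $\B_0$ (see Remark \ref{rem:incl}). By \eqref{pas}, their $c$ tends to zero uniformly.

\begin{theorem}[Diffusive Temperature]\label{thm3}
Let $\sigma>0$. Let $\B_\sigma$ be the set of data with $a_0'(0)<0$ and $T<\infty$ such that $\|\tau a-e^{-Z/\nu}\|_\infty\to0$ for some function $\nu(t)>0$. Then $\B_\sigma$ is open in the $C^1\times C^0$ topology and contains all data with $c_0\ge0$ and \eqref{M}. For every datum in $\B_\sigma$, one can choose $\nu$ so that
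\begin{equation}\label{dif}
a=\frac1\tau\big(e^{-Z/\nu}+O(\ell^{-1})\big),\qquad\frac1\nu=\ell+2\log\ell+O(1),\qquad\|c\|_\infty\le\frac C\tau .
\end{equation}
If in addition $c_0\ge0$ and $c_0\not\equiv0$, then $\|c\|_\infty\ge1/(C\tau)$ near $T$.
\end{theorem}

The set $\B_1$ contains the data of \cite[Theorem 2]{ILQT}, so the exponent $29/16$ there improves to the optimal value $1$. The law for $\nu$ in \eqref{dif} agrees with the isothermal expansion in \cite{CIQ}. The errors $O(\ell^{-1})$ for $a$ in \eqref{prof} and \eqref{dif} are optimal, because $a$ has zero mean.

\begin{remark}
Resonant points can be singular (Proposition \ref{prop:res}), so they cannot be omitted from Theorem \ref{thm1}. We do not determine the profile at such points, nor which of the two-wall laws are realized. For $\sigma>0$ we do not classify all singularities. Our results concern \eqref{sys} and do not exclude singularities of general solutions of \eqref{PE} away from the axis.
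\end{remark}

The proofs are Lagrangian. The time change and the Liouville equation of Section \ref{sec2} are those that integrate the isothermal problem in \cite{CISY,SS,Kog}. With temperature, the coefficient of the Liouville equation depends on the solution and there is no explicit formula. We replace the formula by two estimates. The first uses $\int_0^1J\,d\xi=1$ to bound $J$ near a label in terms of $\int J\,dt$ at that single label. The second is a two-sided bound on $\pa_\xi(1/J)$ near a singular wall, which holds without closeness to any profile.

Section \ref{sec2} derives the Lagrangian system. For $\sigma=0$, Section \ref{sec3} locates the singular labels and Section \ref{sec4} finds the profile. Section \ref{sec5} treats diffusion, and Section \ref{sec6} proves the stability and large-data statements. We write $F\lesssim G$ for $F\le CG$, $F\approx G$ for two-sided bounds, and $F\sim G$ for $F/G\to1$. Constants may depend on the solution, but not on $t$ or $\xi$.

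\section{Derivation and Reduction}\label{sec2}

\subsection{Lagrangian Formulation}
Every solution of \eqref{sys} gives the exact solution $u=-Xa$, $\theta=X^2c/2$ of \eqref{PE} on the infinite strip. System \eqref{sys} is invariant under the reflection
\begin{equation}\label{sym}
(a,c)(t,Z)\mapsto(a,-c)(t,1-Z),
\end{equation}
which exchanges the walls and preserves the three notions of Definition 1. Put $\alpha=a\circ\gamma$. Then
\begin{equation}\label{lag}
J_t=\alpha J,\qquad\alpha_t=\alpha^2-\int_0^\xi(c\circ\gamma)J\,d\xi-P,\qquad\int_0^1J\,d\xi=1 .
\end{equation}

The local theory is standard. For $\sigma=0$ we have $c\circ\gamma=c_0J^2$, so \eqref{lag} is an ordinary differential equation in $C^k\times C^k$, $k=1,2$. For $\sigma>0$ one couples \eqref{lag} with Duhamel's formula for the Dirichlet heat semigroup and contracts in the supremum norm. This gives $a(t)\in C^1$, with $c$ classical for $t>0$. In both cases the solution continues while $\|a\|_\infty$ is bounded. At positive times, $(a,c)(t)\in C^1\times C^1$ depends continuously on the data, taken in $C^1\times C^1$ if $\sigma=0$ and in $C^1\times C^0$ if $\sigma>0$.

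Define
\[
m=-\frac{a_Z\circ\gamma}{J},\qquad m_0=-a_0',\qquad N(t,\xi)=\int_0^tJ(t',\xi)\,dt' .
\]
Since $(\pa_t+w\pa_Z)a_Z=aa_Z-c$, we have $m_t=(c\circ\gamma)/J$. Therefore
\begin{equation}\label{liou}
\alpha_\xi=(\log J)_{t\xi}=-mJ^2,\qquad\int_0^1N\,d\xi=t,\qquad\text{and}\quad m=m_0+c_0N\ \text{ if }\sigma=0 .
\end{equation}
If $m\ge0$ at a label during $[0,t]$, then $J_\xi\le0$ there during $[0,t]$, and hence $N_\xi(t,\xi)\le0$.

For $\sigma=0$ we sometimes \emph{restart} the solution at a time $t_0$. This replaces $\xi$ by $\gamma(t_0,\xi)$ and $J$ by $J/J(t_0,\cdot)$. It maps singular labels to singular labels, and it keeps an active wall active and a passive wall passive.

\subsection{Temporal Rescaling}
Set
\[
f=J(t,0),\qquad v=\frac fJ,\qquad E=\int_0^tf^2\,dt',\qquad I=\frac1f=\int_0^1\frac{d\xi}v ,
\]
and use $E$ as a new time, so that $dt=I^2dE$. We have $\alpha(t,0)-\alpha=f^2v_E/v$. Subtracting the equations for $\alpha(t,0)$ and $\alpha$ eliminates $P$ and gives
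\begin{equation}\label{ode}
v_{EE}=Rv,\qquad R=I^4\,(\pa_Z^{-1}c)\circ\gamma,\qquad v|_{E=0}=1,\qquad v_E|_{E=0}=H_0:=a_0(0)-a_0 .
\end{equation}
From \eqref{liou} and the zero mean of $a$,
\begin{equation}\label{psi}
\Big(\frac{v_E}v\Big)_\xi=\frac m{v^2},\qquad\alpha=\frac{f^2}E\Big(\int_0^1\psi J\,d\xi-\psi\Big),\qquad\psi:=\frac{Ev_E}v .
\end{equation}
For $\sigma=0$ the potential is $R=I\int_0^\xi c_0v^{-3}d\xi$.

Finally, $T=\int I^2dE$ and $N(T,\xi)=\int(I/v)\,dE$, both integrals being over the lifespan. This gives the blowup criterion
\begin{equation}\label{crit}
v\gtrsim(1+E\xi)^{3/4}\quad\Longrightarrow\quad I\lesssim(1+E)^{-3/4},\quad T<\infty,\quad S\subset\{0\}.
\end{equation}

\section{Location of Singularities for Non-Diffusive Temperature}\label{sec3}

In Sections \ref{sec3} and \ref{sec4} we take $\sigma=0$ and $B=1+\|a_0\|_{C^2}+\|c_0\|_{C^2}$.

\subsection{A-priori Estimates}
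The next two lemmas allow $T=\infty$.

\begin{lemma}[Regular labels]\label{lem:reg}
The set $S$ is closed and nonempty. On every compact interval disjoint from $S$, the functions $J$ and $m$ and the ratios $J(t,\xi)/J(t,\xi')$ are bounded uniformly in $t<T$.
\end{lemma}

\begin{proof}
Fix $\xi_*$, and let $J_*=J(\cdot,\xi_*)$, $n=\int_0^tJ_*$ and $E_*=\int_0^tJ_*^2$. By \eqref{liou},
\begin{equation}\label{gour}
\log\frac{J(t,\xi)}{J_*(t)}=-\int_{\xi_*}^\xi\int_0^tmJ^2\,dt'\,d\xi' .
\end{equation}
Fix $t$ and let $r=[20B(1+n)(1+E_*)]^{-1}$. We claim that
\begin{equation}\label{half}
\tfrac12\le J(t',\xi)/J_*(t')\le2\qquad\text{for }t'\le t,\ |\xi-\xi_*|\le r .
\end{equation}
At labels where these bounds hold, $|m|\le2B(1+n)$ and $\int_0^t|m|J^2\le8B(1+n)E_*$. Since $8/20<\log2$, \eqref{gour} and continuity in $\xi$ prove the claim.

The constraint $\int J\,d\xi=1$ now gives $J_*\le2/r$. Hence
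\[
\frac d{dt}\log(1+E_*)=\frac{J_*^2}{1+E_*}\le40B(1+n)n',\qquad\text{so}\qquad\log(1+E_*)\le20B(1+n)^2 .
\]
If $\xi_*\notin S$, then $n$ and $E_*$ are bounded and $r$ is bounded below. So $J_*$ is bounded and \eqref{half} holds in a fixed neighborhood of $\xi_*$. Thus $S$ is closed, and the bounds follow by compactness.

If $S$ were empty, $N$ would be bounded, so $T<\infty$ by \eqref{liou}. Also $a_Z\circ\gamma=-mJ$, and hence $a$, would be bounded. This contradicts the maximality of $T$.
\end{proof}

\begin{lemma}\label{lem:left}
If $\xi_*\in S$ and $c_0(\xi_*)>0$, then $S$ contains a left neighborhood of $\xi_*$ in $[0,1]$.
\end{lemma}

\begin{proof}
We have $m(t,\xi_*)\to\infty$, and $m$ increases in time near $\xi_*$. So $m>0$ on $[t_0,T)\times U$ for some $t_0$ and some interval $U$ around $\xi_*$. By \eqref{liou}, $J(t,\xi)/J(t_0,\xi)$ is nonincreasing in $\xi\in U$ for $t\ge t_0$.
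\end{proof}

\subsection{The Singular Set}

\begin{proposition}\label{prop:loc}
If $T<\infty$, then $S$ is finite, and each of its points is an active wall, a passive wall or a resonant point.
\end{proposition}

\begin{proof}
Let $\xi_*\in S$. By \eqref{liou}, $N(T,\cdot)$ is integrable, so $S$ has measure zero. In view of \eqref{sym}, there are four cases.

\step{1}{$c_0(\xi_*)>0$} Lemma \ref{lem:left} forces $\xi_*=0$.

\step{2}{$c_0(\xi_*)=0<m_0(\xi_*)$} Suppose that $\xi_*>0$, and write $\xi=\xi_*-x$ with $x>0$ small. For some $\kappa>0$, the inequality $N(t,\xi)<\kappa/x$ implies $m>0$ at $\xi$ during $[0,t]$, and hence $N_\xi(t,\xi)\le0$. So $x\mapsto N(t,\xi_*-x)$ cannot decrease while it lies below the decreasing function $\kappa/x$. It follows that
\[
N(t,\xi_*-x)\ge\min\{N(t,\xi_*),\kappa/x\}.
\]
Letting $t\to T$ contradicts the integrability of $N(T,\cdot)$. Thus $\xi_*=0$.

\step{3}{$c_0(\xi_*)=m_0(\xi_*)=0$ and $c_0'(\xi_*)<0$} The function $m/(\xi-\xi_*)$ is continuous in $\xi$ and decreases in time near $\xi_*$. At $\xi_*$ it equals $m_0'+c_0'N$, which tends to $-\infty$. So it is negative on some $[t_0,T)\times U$. Then $J(t,\xi)/J(t_0,\xi)$ attains its minimum over $U$ at $\xi_*$. Hence $U\subset S$, which is impossible.

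\step{4}{$c_0(\xi_*)=m_0(\xi_*)=c_0'(\xi_*)=0$} With $x=|\xi-\xi_*|$, we have $|m|\le Bx+Bx^2N$. Repeat the proof of \eqref{half} with $r=\kappa(1+E_*)^{-1/2}$ and $\kappa\le\frac12$. Since $n\le\sqrt{TE_*}$, we get $|m|\le B(1+\sqrt T)x$. The right side of \eqref{gour} is then at most $2B(1+\sqrt T)\kappa^2$ in absolute value, so \eqref{half} holds for small $\kappa$. Hence $E_*'=J_*^2\le4\kappa^{-2}(1+E_*)$. Thus $E_*$ and $n$ are bounded, which contradicts $\xi_*\in S$.

\smallskip
An accumulation point of $S$ would be a limit of resonant points. It would therefore be a point of $S$ of the kind excluded in Step 4. So $S$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(iii)]
There is no resonant point and no passive wall, and the wall $0$ is not active. So $T<\infty$ forces $c_0(1)<0$ and $S=\{1\}$. Let $\Lambda=\min|a_0'|/\|c_0\|_\infty$. Wherever $N<\Lambda$ we have $N_\xi\le0$. Hence $N(t,\xi)\ge\min\{N(t,1),\Lambda\}$ for all $\xi$. Integrating in $\xi$ and letting $t\to T$ gives $T\ge\Lambda$.
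\end{proof}

\begin{proposition}\label{prop:res}
If $a_0=0$ and $c_0=Z-\frac12$, then $T<\infty$ and $S=\{\frac12\}$.
\end{proposition}

\begin{proof}
Define $f,v,E,I$ with the reference label $\frac12$ in place of $0$, and let $x=\xi-\frac12$. Then $v_{EE}=Iv\int_{1/2}^\xi c_0v^{-3}$. Since $m=xN$, the function $v$ increases with $|x|$ and with $E$, and $I$ decreases. Hence $v_{EE}\ge Ix^2/(2v^2)$. Multiplying by $v_E$ gives $v_E^2\ge I(E_1)x^2(1-1/v)$ for $E\le E_1$. A further integration gives $2v\ge\sqrt I\,|x|E$.

As $v\ge1$, we obtain $I\lesssim(\sqrt IE)^{-3/4}$, that is, $I\lesssim E^{-6/11}$. So $T=\int I^2dE<\infty$, and Proposition \ref{prop:loc} identifies $S$.
\end{proof}

\section{Blowup Profile for the Case of Non-Diffusive Temperature}\label{sec4}

\subsection{Definitions}
Assume that $T<\infty$ and that $S$ contains no resonant point, so that $S\subset\{0,1\}$. Put
\[
\Phi=J(t,\tfrac12),\qquad M=1/\Phi,\qquad\eta=\int_t^T\Phi^2\,dt',\qquad s=-\log\eta .
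\]
By Lemma \ref{lem:reg}, $\Phi$ is bounded, and $\alpha_\xi$ is bounded on every compact interval that contains $\frac12$ and misses $S$. On such an interval,
\begin{equation}\label{outer}
\alpha=\Phi'/\Phi+O(1),\qquad J/\Phi=J_\infty(\xi)+O(\tau),\qquad J_\infty>0 .
\end{equation}

We describe the wall $0\in S$. The wall $1$ is handled by \eqref{sym}. At an active wall $m(t,0)\to\infty$, so after a restart we may assume $m_0(0)>0$ in both cases, and likewise at the wall $1$ if it is singular. Define
\[
c_*=c_0(0),\quad\mu=m(t,0),\quad G=\int_0^t\mu f^2\,dt',\quad L=\log G,\quad\nu=\frac fG,\quad A=L'=\frac{\mu f^2}G .
\]
Then $v_\xi(t,0)=G$, and $G\to\infty$ by the Cauchy--Schwarz inequality. Since $\mu'=c_*f$,
\begin{equation}\label{rho}
\rho:=\frac{d\log\mu}{dL}=\frac{c_*}{\mu^2\nu},\qquad c_*f^2=\frac{A^2\rho}\nu .
\end{equation}
At a passive wall, $\mu$ is constant and $\rho=0$.

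\subsection{A-priori Estimates}

\begin{lemma}[Wall layer]\label{lem:wall}
For all small $\xi_1>0$, we have $m\ge\mu(0)/2$ on $(0,T)\times[0,\xi_1]$. On this set:
\begin{enumerate}
\item[(i)] at a passive wall, $|\log(v_\xi/G)|+|\log(m/\mu)|\lesssim\omega(\xi):=\int_0^\xi(1+N(T,\xi'))\,d\xi'$;
\item[(ii)] at an active wall, $e^{-C\xi}v_\xi$ is nonincreasing in $\xi$, and $e^{-C\xi}m/\mu\le v_\xi/G\le e^{C\xi}$.
\end{enumerate}
The constant $C$ does not grow when $\xi_1$ is decreased.
\end{lemma}

\begin{proof}
Let $q=v_\xi/v=-J_\xi/J=\int_0^tmJ^2$. Then $v_{\xi\xi}/v=q_\xi+q^2$, and $\pa_t(q_\xi+q^2)=m_\xi J^2$. Therefore, as long as $m>0$,
\begin{equation}\label{avg}
\pa_\xi\log v_\xi=\frac{\int_0^tm_\xi J^2\,dt'}{\int_0^tmJ^2\,dt'},\qquad m_\xi=m_0'+c_0'N+c_0N_\xi,\qquad-N_\xi=\int_0^tqJ\,dt' .
\end{equation}
In particular, $q$ and $-N_\xi$ are nonnegative and nondecreasing in time.

(i) Choose $\xi_1$ with $B\omega(\xi_1)\le\mu/2$. While $m>0$ on $[0,\xi_1]$, the function $N$ is nonincreasing in $\xi$, so $|m-\mu|\le B\xi(1+N)\le B\omega(\xi)$. By continuity in $t$, $m\ge\mu/2$ for all $t<T$. Now \eqref{avg} gives $|\pa_\xi\log v_\xi|\lesssim1+N+\xi|N_\xi|$. We conclude by integrating, since $\int_0^\xi\xi'|N_\xi|\le\int_0^\xi N$.

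(ii) Choose $\xi_1$ so that $m_0\ge\mu(0)/2$ and $c_0\ge c_*/2$ on $[0,\xi_1]$. Then $m_\xi/m=-h+O(1)$, where
\[
h=\frac{\int_0^tq\,c_0J\,dt'}{m_0+\int_0^tc_0J\,dt'} .
\]
We have $0\le h\le q$ and $h_t=c_0J(q-h)/m\ge0$. By \eqref{avg}, $\pa_\xi\log v_\xi$ is an average of $m_\xi/m$ over earlier times, so it lies between $-h(t,\xi)-C$ and $C$. Thus $\pa_\xi\log m-C\le\pa_\xi\log v_\xi\le C$, and we integrate in $\xi$.
\end{proof}

Let $V=v(t,\xi_1)$, so that $V\approx f/\Phi$, and set
\[
\chi=G\int_0^{\xi_1}\frac m\mu\,\frac{d\xi}{v^2},\qquad\iota=G\int_0^{\xi_1}\frac{c_0}{c_*}\,\frac{d\xi}{v^3},
\]
the latter for an active wall only. Equations \eqref{ode} and \eqref{psi}, with $\mu_E=c_*/f$, give
\begin{equation}\label{VE}
V=\frac{GV_E}{\mu\chi},\qquad\text{and}\qquad d\log V_E=\frac\iota\chi\,d\log\mu\quad\text{at an active wall.}
\end{equation}
From now on $t$ is close to $T$.

\begin{lemma}[Rough bounds]\label{lem:rough}
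We have $L\approx s$, $M\lesssim s$ and $\tau\lesssim s^2e^{-s}$. At a passive wall, $\omega(\xi)\lesssim\xi^{1/4}$. At an active wall, $L\lesssim\mu\lesssim L^2$ and $\rho\lesssim L^{-1/4}$.
\end{lemma}

\begin{proof}
\step{1}{Both kinds of wall} Lemma \ref{lem:wall} gives $G/\mu\lesssim v_\xi\lesssim G$, so $G/\mu\lesssim V\lesssim G$. From $1\ge f\int_0^{\xi_1}d\xi/v$ we get $\nu\lesssim1/L$. Since $(\mu^{3/2})'=\frac32c_*\mu^{1/2}f$, the Cauchy--Schwarz inequality gives $\mu\lesssim G^{1/3}$. As $\Phi^2dt\approx dG/(\mu V^2)$, it follows that
\[
G^{-4/3}\lesssim\eta\lesssim G^{-2/3}.
\]
Hence $L\approx s$ at each singular wall.

By Lemma \ref{lem:wall}, $v_\xi(\xi')\lesssim v_\xi(\xi)$ for $\xi\le\xi'$. So $v\gtrsim1+\xi V$, and $\int_0^{\xi_1}J\lesssim fV^{-1}\log V\lesssim\Phi s$. Adding the same bound at the other wall, if it is singular, and using \eqref{outer} elsewhere, we find $1\lesssim\Phi s$. Therefore $\tau=\int_0^\eta M^2d\eta\lesssim s^2e^{-s}$, and $f\lesssim G\lesssim\tau^{-2}$. Since $\gamma\le\min\{1,f\xi\}\le(f\xi)^{1/4}$ on $[0,\xi_1]$,
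\[
\omega(\xi)=\xi+\int_0^T\gamma(t,\xi)\,dt\lesssim\xi^{1/4}.
\]

\step{2}{Active wall} By Lemma \ref{lem:wall}(ii),
\[
\chi\le e^{C\xi_1}\int_0^{\xi_1}\frac{v_\xi}{v^2}\le e^{C\xi_1},\qquad\iota\ge e^{-C\xi_1}\int_0^{\xi_1}\frac{v_\xi}{v^3}=\frac{e^{-C\xi_1}}2(1-V^{-2}).
\]
We fix $\xi_1$ so small that $\iota/\chi\ge1/4$ near $T$. Then \eqref{VE} gives $V_E\gtrsim\mu^{1/4}$ and $V\gtrsim G\mu^{-3/4}$. Hence $\nu\approx V/(GM)\gtrsim\mu^{-3/4}/L$, and $\rho\lesssim L\mu^{-5/4}$ by \eqref{rho}.

On the other hand, $\mu\mu_L=c_*/\nu\gtrsim L$ gives $\mu\gtrsim L$. Thus $\rho\lesssim L^{-1/4}$. Finally $\mu_L=\rho\mu\lesssim L$, so $\mu\lesssim L^2$.
\end{proof}

\subsection{Interior Estimates}
Put $y=G\xi$, $Y=1+y$ and $z=\gamma/\nu$.

\begin{lemma}[Inner profile]\label{lem:inner}
Suppose that $\rho\lesssim L^{-b}$ with $b\in\{\frac14,1\}$, and let $\delta=L^{-b}$. Then, on $[0,\xi_1]$,
\begin{gather}
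m/\mu=1+O(\delta Y^{1/8}),\qquad Y/v=1+O(\delta Y^{1/4}),\label{in1}\\
\alpha-\alpha(t,\xi_1)=A\big(e^{-z}+O(\delta)\big),\qquad\int_0^{\xi_1}\big(\alpha-\alpha(t,\xi_1)\big)J\,d\xi=A\nu\big(1+O(\delta)\big).\label{in2}
\end{gather}
Also $e^{-z}=1/Y+O(\delta)$ on all of $[0,1]$. Finally, there is $k>0$ such that
\begin{equation}\label{adiab}
\nu M=k\mu^{-1/2}(1+\varepsilon),
\end{equation}
where $\varepsilon$ denotes a quantity that is $o(1)$, and is $O(1/L)$ if $b=1$.
\end{lemma}

\begin{proof}
\step{1}{The slope} We claim that
\begin{equation}\label{slope}
|m/\mu-1|+|v_\xi/G-1|\lesssim\delta Y^{1/8},\qquad v_\xi/G\gtrsim Y^{-1/8}.
\end{equation}
Note that $\xi^{1/8}\le(Y/G)^{1/8}\lesssim\delta Y^{1/8}$. At a passive wall, \eqref{slope} follows from Lemmas \ref{lem:wall} and \ref{lem:rough}.

At an active wall, Lemma \ref{lem:wall}(ii) reduces the claim to lower bounds on $m/\mu$. From \eqref{liou} we have $e^{C\xi}m\ge\mu(0)+\int_0^td\mu/v$, and $v\le1+CG\xi$. Hence
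\[
\mu-e^{C\xi}m\lesssim\int_0^t\big(G(t')\xi\big)^{1/8}d\mu(t')\lesssim\mu\,y^{1/8}\big(G^{-1/16}+\delta\big).
\]
Here we split the integral at $L(t')=L/2$, and used $d\mu\lesssim\delta\mu\,dL$ on the later part. This proves the first bound.

For the second, let $t'$ be the time at which $G(t')=G/Y\ge1$. Up to that time $v(\cdot,\xi)\lesssim1$, so $m(t,\xi)\gtrsim\mu(t')$. Since $\rho\le1/8$ for large $L$, we have $\mu(t')\gtrsim\mu Y^{-1/8}$.

\step{2}{The profile} Integrating \eqref{slope} in $y$ gives $v=Y+O(\delta Y^{9/8})$ and $v\gtrsim Y^{7/8}$. This proves \eqref{in1}. It also gives
\[
z=\int_0^y\frac{dy}v=\log Y+O(\delta Y^{1/4}).
\]
So $e^{-z}=1/Y+O(\delta)$ for $Y\le\delta^{-4}$. For larger $Y$, both $e^{-z}$ and $1/Y$ are $O(\delta^4)$ by monotonicity. Next,
\begin{equation}\label{dens}
\frac m{\mu v^2}=\frac{1+O(\delta Y^{5/8})}{Y^2},\qquad\frac{mz}{\mu v^2}=\frac{\log Y+O(\delta Y^{7/8})}{Y^2},\qquad\frac{c_0}{c_*v^3}=\frac{1+O(\delta Y^{7/8})}{Y^3},
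\end{equation}
the last at an active wall. By \eqref{liou} and an integration by parts, the two left sides in \eqref{in2} equal
\[
A\int_y^{G\xi_1}\frac m{\mu v^2}\,dy\qquad\text{and}\qquad A\nu\int_0^{G\xi_1}\frac{mz}{\mu v^2}\,dy .
\]
Since $\int_1^\infty Y^{-2}\log Y\,dY=1$, \eqref{in2} follows. We also get $\chi=1+O(\delta)$ and $\iota=\frac12+O(\delta)$.

\step{3}{Proof of \eqref{adiab}} At an active wall, \eqref{VE} becomes $d\log(V_E/\sqrt\mu)=O(\delta)\,d\log\mu$. This is integrable because $\delta\lesssim\mu^{-b/2}$. If $b=1$, the tail of the integral is $O(\int_L^\infty L^{-2}dL)=O(1/L)$.

At a passive wall, $|R|\lesssim f^{-1}\int_0^{\xi_1}\xi Y^{-3}d\xi\lesssim f^{-1}G^{-2}$ at $\xi=\xi_1$, and $V/V_E\approx G$. So $d\log V_E=O(\nu)\,dt$, whose tail is $O(\tau)$.

In both cases $V_E/\sqrt\mu$ is a positive constant times $1+\varepsilon$. It remains to use \eqref{outer} in the identity
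\[
\nu M=\frac{J(t,\xi_1)}\Phi\,\frac{V_E}{\mu\chi}. \qedhere
\]
\end{proof}

\subsection{Modulation Equations and Conclusion}

\begin{proof}[Proof of Theorem \ref{thm1}]
The first assertion follows from Lemma \ref{lem:reg} and Proposition \ref{prop:loc}. For the rest, we index the quantities above by $i\in S$ and put $c_i=|c_0(i)|$. We first apply Lemma \ref{lem:inner} with $b=\frac14$.

\step{1}{Modulation equations} By \eqref{adiab}, $A_i=\mu_i\nu_i^2G_i=k_i^2G_i\Phi^2(1+\varepsilon)$. Thus $(1/G_i)'=-k_i^2\Phi^2(1+\varepsilon)$, and so $1/G_i=k_i^2\eta(1+\varepsilon)$. Consequently
\begin{equation}\label{As}
A_i=s'(1+\varepsilon),\qquad s'=\Phi^2/\eta=e^s/M^2 .
\end{equation}
The zero mean of $a$, together with \eqref{outer} and \eqref{in2}, gives
\[
M'/M=\sum_{i\in S}A_i\nu_i\big(1+O(\delta)\big)+O(1).
\]
The last term is negligible, because $\nu_i\gtrsim s^{-2}$ and $s'\gtrsim e^ss^{-2}$. Using \eqref{adiab} and \eqref{rho}, we arrive at
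\begin{equation}\label{mod}
\nu_i\sim\frac{k_i}{M\sqrt{\mu_i}},\qquad M_s\sim\sum_{i\in S}\frac{k_i}{\sqrt{\mu_i}},\qquad(\mu_i^{3/2})_s\sim\frac{3c_i}{2k_i}M\quad\text{at an active wall.}
\end{equation}

\step{2}{The widths} Suppose that some singular wall is passive. Then $M_s$ tends to a positive constant, namely the sum of the passive terms in \eqref{mod}. So the passive widths satisfy $\nu_i\sim\lambda_i/s$, with weights summing to $1$. If the other wall is singular and active, then $\mu_i$ is asymptotic to a multiple of $s^{4/3}$. Hence $\nu_i\sim\kappa s^{-5/3}$ and $\rho_i\approx1/s$ there.

Suppose instead that all singular walls are active, and let $\Gamma=\int^sM\,ds$, which tends to infinity. Each $\mu_i^{3/2}$ is asymptotic to a positive multiple of $\Gamma$, so $\Gamma_{ss}\sim K\Gamma^{-1/3}$ for some $K>0$. Two integrations give $\Gamma_s^2\sim3K\Gamma^{2/3}$ and $\Gamma_s/\Gamma\sim3/(2s)$. Therefore
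\[
\sum_{i\in S}\nu_i\sim\frac{\Gamma_{ss}}{\Gamma_s}\sim\frac13\frac{\Gamma_s}\Gamma\sim\frac1{2s},\qquad\rho_i\sim\frac23\frac{\Gamma_s}\Gamma\sim\frac1s .
\]
If there are two singular walls, $\nu_0/\nu_1$ has a positive finite limit by \eqref{mod}.

\step{3}{Return to the physical variables} In all cases $\rho_i\lesssim1/s$ and $M_s/M=O(1/s)$. We may therefore take $b=1$, so that $\varepsilon=O(1/s)$ in \eqref{As}. An integration by parts gives
\[
\tau=\int_s^\infty M^2e^{-s}\,ds=M^2e^{-s}\big(1+O(1/s)\big).
\]
Hence $\ell\sim s$, $\tau A_i=1+O(1/\ell)$ and $\tau\Phi'/\Phi=O(1/\ell)$. Now \eqref{prof} follows from \eqref{outer} and Lemma \ref{lem:inner}, and (i)--(iii) follow from Step 2.

\step{4}{The temperature} Let $S=\{0\}$. Recall that $c\circ\gamma=c_0J^2$. On $[\xi_1,1]$ we have $J\approx\Phi$, so $c$ is bounded there.

At an active wall, $\tau^2c_*f^2\sim\rho/\nu\to2$ by \eqref{rho}. Also $c_0/(c_*v^2)=e^{-2z}+o(1)$ on $[0,\xi_1]$ by Lemma \ref{lem:inner}. This is \eqref{act}.

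At a passive wall no restart was needed, so $\mu=|a_0'(0)|$. We have $\Phi\approx\nu$ and $\xi J\lesssim\nu$ on $[0,1]$. Thus $c\circ\gamma=c_0'(0)\xi J^2+O(\ell^{-2})$. On $[0,\xi_1]$,
\[
\xi J^2=\frac A\mu\,\frac y{v^2}=\frac A\mu\big(e^{-z}-e^{-2z}+O(\ell^{-1})\big).
\]
On $[\xi_1,1]$ we have $c=O(\ell^{-2})$ and $e^{-z}=O(\ell^{-1})$. This proves \eqref{pas}.
\end{proof}

\section{Blowup Profile for the Case of Diffusive Temperature}\label{sec5}

In this section $c_0(0)=0$. We allow $\sigma\ge0$, since the arguments also apply without diffusion.

\subsection{Definitions}
The function $g(t)Z$ is a supersolution of the equation for $c$ whenever $g>0$ and $g'/g\ge2a-w/Z$. So the comparison principle gives
\begin{equation}\label{comp}
\frac{g'}g\ge2a-\frac wZ\ \text{ for }t\ge t_0,\quad|c(t_0)|\le g(t_0)Z\qquad\Longrightarrow\qquad|c|\le gZ\ \text{ for }t\ge t_0 .
\end{equation}
Note that $w/Z$ is the mean of $a$ over $[0,Z]$. Hence, if $a(t,\cdot)$ is within $\epsilon$ of a nonincreasing function, then
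\begin{equation}\label{mono}
2a-w/Z\le\max a+2\epsilon .
\end{equation}

\begin{definition}
A solution is \emph{weakly coupled} if $a_0'(0)<0$, if $E\to\infty$ as $t\to T$, if $v/\sqrt E\to\infty$ for each $\xi>0$, and if for all large $E$
\begin{equation}\label{weak}
|R|\le E^{-5/2}\min\{1,E\xi\}^2 .
\end{equation}
\end{definition}

\subsection{Asymptotics of Weakly Coupled Solutions}

\begin{proposition}\label{prop:weak}
A weakly coupled solution has $T<\infty$ and satisfies \eqref{dif} and $|c|\lesssim fZ$. Moreover, with $\mu=-a_0'(0)$, there is a continuous function $H\approx\xi$ such that
\begin{equation}\label{H}
H=\mu\xi+O(\xi^{3/2}),\qquad v_E=H+O(\xi E^{-1/2}),\qquad v=1+EH+O(\xi E^{1/2}).
\end{equation}
If $\sigma>0$, $c_0\ge0$ and $c_0\not\equiv0$, then $\|c\|_\infty\gtrsim1/\tau$ near $T$.
\end{proposition}

\begin{proof}
\step{1}{Proof of \eqref{H}} On bounded intervals of $E$, \eqref{comp} gives $|R|\lesssim\xi^2$. Together with \eqref{weak}, this shows that for all $E\ge0$
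\[
|R|(1+E\xi)\lesssim\xi(1+E)^{-3/2}\min\{1,(1+E)\xi\}.
\]
Apply Gronwall's inequality to $v/(1+E\xi)$ in the identity $v=1+EH_0+\int_0^E(E-E')Rv\,dE'$. This gives $v\lesssim1+E\xi$. Then $H=H_0+\int_0^\infty Rv\,dE$ is continuous and satisfies \eqref{H}. Since $v/\sqrt E\to\infty$, we have $H>0$ on $(0,1]$. So $H\approx\xi$, and $T<\infty$ by \eqref{crit}.

\step{2}{The velocity} Let $G=\mu E$, $L=\log G$, $\nu=f/G$, $Y=1+G\xi$ and $z=\gamma/\nu$. By \eqref{H}, $Y/v=1+O(\xi^{1/2}+E^{-1/2})$. Therefore
\[
z=G\int_0^\xi\frac{d\xi}v=\log Y+O(\xi^{1/2}+LE^{-1/2}).
\]
At $\xi=1$ this gives $1/\nu=L+O(1)$. Since $\xi^{1/2}/Y\le G^{-1/2}$, we also get $\psi=1-1/v+O(E^{-1/2})=1-e^{-z}+O(E^{-1/3})$. By \eqref{psi},
\begin{equation}\label{fine}
a=\frac{f^2}E\big(e^{-Z/\nu}-\nu+O(E^{-1/3})\big).
\end{equation}
Since $I=(L+O(1))/G$, we have $\tau=\int_E^\infty I^2dE=EI^2(1+O(1/L))$. Thus $\tau f^2/E=1+O(1/\ell)$ and $L=\ell+2\log\ell+O(1)$. This proves the first two claims in \eqref{dif}, and also $f\nu\approx1/\tau$.

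\step{3}{Upper bound for $c$} By \eqref{fine} and \eqref{mono}, $2a-w/Z\le f'/f+CE^{-4/3}f^2$. The last term is integrable in $t$, so \eqref{comp} gives $|c|\lesssim fZ$. In particular, $\tau|c|\lesssim1$ for $Z\le\nu$.

For $Z\ge\nu$ and $t$ near $T$ we have $2a<1/\tau$, because $2/e<1$. The maximum principle for $\tau c$ in this region gives $\tau|c|\lesssim1$ everywhere.

\step{4}{Lower bound for $c$} The function $fZh$ is a subsolution of the equation for $c$ if
\[
(\pa_t+w\pa_Z)h-\sigma(h_{ZZ}+2h_Z/Z)\le Uh,\qquad U=2a-a(t,0)-w/Z .
\]
For $Z\le\nu$ and $t$ near $T$, \eqref{fine} gives $U\ge-3\ell Z/\tau-\tau^{-3/4}$ and $w\ge Z/(2\tau)$. With $r=\sqrt{Z^2+\tau}$, we then have
\[
(\pa_t+w\pa_Z)(\ell r)\ge\frac{\ell Z}{2\tau}-\frac\ell{\sqrt\tau},\qquad r_{ZZ}+\frac{2r_Z}Z\le\frac3{\sqrt\tau}.
\]
So $h=\frac12+8\tau^{1/4}-6\ell r$ satisfies the required inequality on $\{h>0\}$, for $t\ge t_0$ with $t_0$ close to $T$. By the strong maximum principle and Hopf's lemma, $c(t_0)\gtrsim Z$ on $[0,\frac12]$. Comparison on $\{h>0\}$ gives $c\gtrsim fZh$. At $Z=1/(24\ell)$ this is $\gtrsim1/\tau$.
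\end{proof}

\subsection{Sufficient Conditions}

\begin{lemma}\label{lem:suff}
The solution is weakly coupled in each of the following cases:
\begin{enumerate}
\item[(i)] $a_0'(0)<0$, $T<\infty$, and $\|\tau a-e^{-Z/\nu}\|_\infty\to0$ for some function $\nu>0$;
\item[(ii)] $\sigma>0$, $c_0\ge0$, and \eqref{M} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $f=\tau^{-1+o(1)}$, $E=\tau^{-1+o(1)}$ and $J\le\tau^{-1+o(1)}$. By \eqref{comp} and \eqref{mono}, $|c|\le Z\tau^{-1+o(1)}$. Hence $|R|\le E^{-3+o(1)}\min\{1,E\xi\}^2$.

For $\xi'\le\xi$ we have $\alpha(t,\xi)\le\alpha(t,\xi')+o(1)/\tau$ uniformly, so $J(t,\xi)\le E^{o(1)}J(t,\xi')$. Integrating over $\xi'\in[0,\xi]$ gives $J\le E^{o(1)}/\xi$. Thus $v\ge\xi E^{1-o(1)}$.

(ii) Here $c\ge0$, so $R$ is nonnegative and nondecreasing in $\xi$. By \eqref{ode} and \eqref{M}, $v\ge1+EH_0\ge1+\kappa E\xi$ for some $\kappa>0$. Thus $T<\infty$, $f\ge1$, $\gamma\le f\xi$, and $f\gtrsim E/\log E$ for large $E$.

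Choose $\xi_2>0$ such that $H_0$ increases on $[0,\xi_2]$ and $H_0\ge H_0(\xi_2)$ on $[\xi_2,1]$, and put $Z_2=\gamma(t,\xi_2)$. The function $\beta=v_E/v$ solves $\beta_E+\beta^2=R$. Comparison between labels shows that $a$ is nonincreasing on $[0,Z_2]$ and that $a\le a(t,Z_2)$ on $[Z_2,1]$. It follows that $f\min\{Z,Z_2\}$ is a supersolution for $c$ on each side of $Z_2$, and its corner at $Z_2$ is concave. Hence $0\le c\lesssim fZ$, and
\[
0\le R\lesssim\min\{f^{-3},\xi^2/f\}.
\]
If $E$ stayed bounded, so would $v$, $v_E$, $f$ and $a$, which is impossible since $T<\infty$. So $E\to\infty$, and \eqref{weak} holds.
\end{proof}

\begin{remark}\label{rem:incl}
For $\sigma=0$, the solutions of \cite[Theorem 1]{ILQT} satisfy Lemma \ref{lem:suff}(i). By \eqref{H} and \eqref{crit}, their data belong to $\B_0$.
\end{remark}

\section{Stability of the Blowup}\label{sec6}

We use one fact in both cases. Formulas \eqref{liou} and \eqref{psi} express $v_\xi$ and $v_{E\xi}$ through $m$ and $J$. Hence, at a fixed value of $E$, the functions $(v-1)/\xi$ and $v_E/\xi$ depend continuously on the data in the supremum norm.

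\subsection{Non-Diffusive Temperature}

\begin{lemma}[Trapping]\label{lem:trap}
Let $\sigma=0$, $K,\kappa>0$ and $\underline v=(1+\kappa E\xi)^{3/4}$. There is $E_1=E_1(K,\kappa)$ with the following property. Suppose that $c_0\ge-K\xi$, and that at some $E_0\ge E_1$ we have $v\ge\underline v$ and $v_E/v\ge\underline v_E/\underline v$ on $[0,1]$. Then $T<\infty$ and $S=\{0\}$.
\end{lemma}

\begin{proof}
While $v\ge\underline v/2$, we have $I\le C(\kappa E)^{-3/4}$ with an absolute constant $C$. Hence, if $E_1$ is large,
\[
R\ge-8KI\int_0^\xi\frac{\xi'\,d\xi'}{(1+\kappa E\xi')^{9/4}}\ge-\frac{CKI\,\xi^2}{(1+\kappa E\xi)^2}\ge-\frac3{16}\frac{\kappa^2\xi^2}{(1+\kappa E\xi)^2}=\frac{\underline v_{EE}}{\underline v}.
\]
So the Wronskian $v_E\underline v-v\underline v_E$ stays nonnegative, and $v/\underline v$ is nondecreasing. By continuity, $v\ge\underline v$ for all $E\ge E_0$. Apply \eqref{crit} and Lemma \ref{lem:reg}.
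\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i) and (ii)]
(i) Take a datum in $\B_0$. By continuous dependence, and since the sign of $c(t,0)$ is conserved, we may restart as in Section \ref{sec4}. From $(G/\mu)_E=1-\rho\to1$ we get $G/\mu\sim E$.

By \eqref{psi} and \eqref{dens}, $\psi=(1+o(1))\,y/Y$ uniformly on $[0,\xi_1]$. This extends to $[\xi_1,1]$ by \eqref{outer}, because $E/f^2\sim1/A\to0$. Moreover, $y\ge\mu(0)E\xi$. We also have $v_\xi\gtrsim G/\mu$ on $[0,\xi_1]$, and $v\approx V$ on $[\xi_1,1]$. So there is $\kappa>0$ such that, for all large $E$,
\[
v\ge1+\kappa E\xi,\qquad\frac{v_E}v\ge\frac45\,\frac{\kappa\xi}{1+\kappa E\xi}.
\]
Nearby data with $c_0(0)\ge0$ satisfy $c_0\ge-K\xi$ with a common $K$. Fix a large $E_0\ge E_1(K,\kappa)$. At $E_0$, the two displayed bounds exceed those required in Lemma \ref{lem:trap} by a positive multiple of $\xi$. So the lemma applies to all sufficiently close data with $c_0(0)\ge0$. For these data the wall $0$ is still active or passive.

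(ii) If $c_0\ge0$, then $R\ge0$ and $v\ge1+EH_0$. Under \eqref{M} we have $H_0\gtrsim\xi$, and \eqref{crit} applies.

Now let $c_0>0$, with $a_0$ arbitrary. By Lemmas \ref{lem:reg} and \ref{lem:left}, $S=[0,\xi_2]$ for some $\xi_2\in[0,1]$. On $S$, the function $m$ increases to infinity in time. By compactness, $m>0$ at some time on an interval $[0,\xi_3]$, where either $\xi_3>\xi_2$ or $\xi_3=1$. Restart at that time. Then $H_0\gtrsim\xi$, and hence $v\gtrsim1+E\xi$, on the image of this interval. On the remaining labels, $v$ is comparable to its value at the endpoint, by Lemma \ref{lem:reg}. So \eqref{crit} applies again.
\end{proof}

\subsection{Diffusive Temperature}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Proposition \ref{prop:weak} and Lemma \ref{lem:suff}, $\B_\sigma$ is exactly the set of weakly coupled data, and only its openness remains to be proved. Fix a datum in $\B_\sigma$, with $H$ and $\mu$ as in \eqref{H}. Let $\epsilon>0$ be a small absolute constant, and consider the conditions
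\[
(\mathrm T_j)\qquad|v_E-H|\le j\epsilon H,\qquad|v-1-EH|\le j\epsilon EH .
\]
Let $E_0$ be large, depending on $H$ and $\epsilon$. By Proposition \ref{prop:weak} and continuous dependence, all nearby data satisfy $a_0'(0)<0$, and satisfy $(\mathrm T_1)$ and $|c|\le ZE^{5/4}$ at $E=E_0$.

Suppose that $(\mathrm T_3)$ holds on an interval starting at $E_0$. On this interval, with constants depending only on $H$,
\[
v\approx1+E\xi,\qquad I\approx\frac{\log E}E,\qquad\gamma\lesssim\min\{1,E\xi\}.
\]
Moreover, $\psi$ differs from $\mu E\xi/(1+\mu E\xi)$ by at most an absolute multiple of $\epsilon$. By \eqref{psi} and \eqref{mono},
\[
2a-\frac wZ\le\frac54\frac{f^2}E=\frac d{dt}\log E^{5/4}.
\]
So \eqref{comp} propagates the bound $|c|\le ZE^{5/4}$. Consequently
\[
|R|\lesssim E^{-11/4}(\log E)^4\min\{1,E\xi\}^2,
\]
which implies \eqref{weak} for large $E_0$. Then $|v_{EE}|\lesssim\xi E^{-3/2}$, so $v_E$ changes by at most $CE_0^{-1/2}\xi\le\epsilon H$. This gives $(\mathrm T_2)$.

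By continuity, $(\mathrm T_2)$ holds up to $T$, which is finite by \eqref{crit}. Under $(\mathrm T_2)$, $a$ is bounded as long as $E$ is, so $E\to\infty$. The perturbed solution is therefore weakly coupled.
\end{proof}

\end{document}
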